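\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\title{Connected sums, contact surgery and Lagrangian slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\zz{\mathbb{Z}}
\newcommand\rr{\mathbb{R}}
\newcommand\tb{\mathrm{tb}}
\newcommand\rot{\mathrm{rot}}
\newcommand\std{\mathrm{std}}
\newcommand\cF{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{abstract}
We show that a connected sum of Legendrian knots in the standard contact 3-sphere bounds a Lagrangian disk in the 4-ball if and only if both summands do. More generally, we describe all weak and exact symplectic fillings of a positive integral contact surgery on a connected sum, in arbitrary closed contact 3-manifolds, in terms of fillings of surgeries on the summands. In particular, the least fillable integral surgery slope is additive under connected sum. As an application, we find arbitrarily long intervals of slopes on which contact surgery is not fillable, although the contact invariant is non-zero and the underlying 3-manifold bounds a negative definite 4-manifold.
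\end{abstract}

\maketitle

\section{Introduction}

A Legendrian knot in $(S^3,\xi_{\std})$ is called \emph{Lagrangian slice} if it bounds a Lagrangian disk in $(B^4,\omega_{\std})$. Such knots are smoothly slice, but they are far more constrained than slice knots in general \cite{cns}, and it is natural to ask how much of the theory of smooth concordance survives for them. The first operation to consider is connected sum. Ekholm, Honda and K{\'a}lm{\'a}n observed that a connected sum of Lagrangian slice knots is Lagrangian slice (see \cite{ehk} and \cite[Section 1.1]{cet}). The smooth version of the converse is false, since every knot is a summand of a slice knot. For complex curves, on the other hand, Orevkov proved the following.

\begin{theorem}[{\rm \cite{orevkov}}]
\label{thm:orevkov}
A connected sum of two links in $S^3$ is quasipositive if and only if both summands are quasipositive.
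\end{theorem}

Together with the slice-Bennequin inequality, Theorem \ref{thm:orevkov} shows that the summands of a Lagrangian slice knot are quasipositive and smoothly slice, with $\tb=-1$. It does not produce Lagrangian disks. In this paper, we settle the converse in the Lagrangian setting.

\begin{theorem}
\label{thm:slice}
Let $L_1$ and $L_2$ be oriented Legendrian knots in $(S^3,\xi_{\std})$. Then $L_1\# L_2$ is Lagrangian slice if and only if both $L_1$ and $L_2$ are Lagrangian slice.
\end{theorem}

Theorem \ref{thm:slice} is a consequence of a general statement about contact surgery. Conway, Etnyre and Tosun showed that a Legendrian knot in $S^3$ is Lagrangian slice exactly when contact $(+1)$-surgery on it is strongly fillable, and they asked for criteria that decide the fillability of other positive contact surgeries \cite{cet}. This question was taken up by Mark and Tosun \cite{mt}. We reduce it, for integral surgeries on a connected sum, to the same question for the summands.

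Suppose that $L$ is an oriented Legendrian knot in a closed, connected, cooriented contact 3-manifold. For each integer $n\geq 2$, there are two ways to perform contact $n$-surgery on $L$. They are distinguished by a sign $\sigma\in\{\pm1\}$, and we denote the resulting contact manifolds by $Y_n^\sigma(L)$. For $n=1$ the surgery is unique and the sign plays no role. Our main theorem is the following.

\begin{theorem}
\label{thm:main}
Let $L_1\subset (M_1,\xi_1)$ and $L_2\subset (M_2,\xi_2)$ be oriented Legendrian knots, and fix $n\geq 1$ and $\sigma\in\{\pm 1\}$.
\begin{enumerate}
\item Every weak (respectively, exact) filling of $Y_n^\sigma(L_1\# L_2)$ is obtained by attaching a round symplectic 1-handle to a weak (respectively, exact) filling of
$$Y_{n_1}^\sigma(L_1)\sqcup Y_{n_2}^\sigma(L_2),$$
for some integers $n_1,n_2\geq 1$ with $n_1+n_2=n+1$.
\item For every such pair $n_1,n_2$, there is a Weinstein cobordism from $Y_{n_1}^\sigma(L_1)\sqcup Y_{n_2}^\sigma(L_2)$ to $Y_n^\sigma(L_1\# L_2)$.
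\item The manifold $Y_n^\sigma(L_1\# L_2)$ is weakly fillable if and only if $Y_{n_1}^\sigma(L_1)$ and $Y_{n_2}^\sigma(L_2)$ are both weakly fillable for some such pair.
\end{enumerate}
\end{theorem}

A filling of a disjoint union is allowed to be connected or disconnected. In the proof, the holomorphic curve theory is supplied entirely by the decomposition theorem of Christian and Menke \cite{cm}, which splits a filling along a \emph{mixed torus} in its boundary. It is classical that integral surgery on a connected sum is a union of the two knot exteriors along a torus \cite{gordon}. Our contribution is to show that, for positive contact surgeries, this torus is always mixed, and to identify the contact manifolds into which it splits. No stabilization hypothesis on the knots is needed.

Theorem \ref{thm:orevkov} is the closest earlier result. Its proof uses holomorphic disks in $\mathbb{C}^2$ and is specific to links in $S^3$. The relation between symplectic and Lagrangian sliceness has recently been studied by Breen and Zupan \cite{bz1,bz2}. We use neither their results nor Orevkov's.

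We now turn to consequences. The first says that the disks themselves decompose, at the level of their exteriors, and that Lagrangian sliceness of a knot type is decided by its prime factors.

\begin{corollary}
\label{cor:disk}
If $D$ is a Lagrangian disk bounded by $L_1\# L_2$, then there are Lagrangian disks $D_i$ bounded by $L_i$ such that the exterior of $D$ is diffeomorphic to the exterior of the boundary connected sum $D_1\natural D_2$. Moreover, an oriented knot type has a Lagrangian slice representative if and only if each of its prime summands has one.
\end{corollary}

For the next consequence, fix the sign $\sigma$. If $L$ is an oriented Legendrian knot in $(S^3,\xi_{\std})$, then $Y_n^\sigma(L)$ is topologically the surgery of slope $\tb(L)+n$. We define the set of \emph{fillable slopes} of $L$ by
$$\cF(L)=\{\tb(L)+n\mid n\geq 1 \text{ and } Y_n^\sigma(L) \text{ is weakly fillable}\}\subset\zz,$$
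and we let $\nu_f(L)$ be its least element, with $\nu_f(L)=\infty$ if $\cF(L)$ is empty.

\begin{corollary}
\label{cor:add}
For oriented Legendrian knots in $(S^3,\xi_{\std})$,
$$\cF(L_1\# L_2)=\cF(L_1)+\cF(L_2)\qquad\text{and}\qquad \nu_f(L_1\# L_2)=\nu_f(L_1)+\nu_f(L_2).$$
In particular, if some positive integral contact surgery on $L_1\# L_2$ is weakly fillable, then the same is true of $L_1$ and of $L_2$.
\end{corollary}

\begin{example}
\label{ex:twostrand}
Let $T_k$ be the $(2,2k+1)$ torus knot with maximal Thurston--Bennequin invariant, where $k\geq 1$. By \cite[Proposition 1.12]{cet}, the set $\cF(T_k)$ consists of the integers $N\geq 4k$, and all of these surgeries are Stein fillable. Theorem \ref{thm:main} then shows that positive contact surgery of integral slope $N$ on $T_{k_1}\#\cdots\# T_{k_r}$ is weakly fillable if and only if it is Stein fillable, and that this happens exactly when $N\geq 4(k_1+\dots+k_r)$.
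\end{example}

Two standard ways to show that a surgery is not fillable are to prove that its Ozsv{\'a}th--Szab{\'o} contact invariant vanishes, and to prove that it bounds no negative definite 4-manifold when any filling would have to be one. Corollary \ref{cor:add} sees more than either method.

\begin{theorem}
\label{thm:gap}
Let $\Lambda_k$ be the connected sum of $k$ copies of the $(3,5)$ torus knot with maximal Thurston--Bennequin invariant. For every integer $N$ with
$$25k/2<N<13k,$$
contact surgery of slope $N$ on $\Lambda_k$ has non-zero contact invariant, and its underlying 3-manifold bounds a negative definite 4-manifold, but it is not weakly fillable. Contact surgery of slope $N$ on $\Lambda_k$ is Stein fillable for all integers $N\geq 14k$.
\end{theorem}

Our argument has two limits. It does not treat non-integral surgeries. It also does not treat Lagrangian fillings of positive genus, because the correspondence in \cite{cet} between Lagrangian surfaces and fillings of a contact surgery is only available for disks. We leave the following open.

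\begin{question}
\label{ques:genus}
If $L_1\# L_2$ bounds an exact Lagrangian surface of positive genus in $B^4$, must $L_1$ and $L_2$ bound exact Lagrangian surfaces?
\end{question}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Basic slices and contact surgery}
\label{ssec:slices}

We first fix notation and recall what we need from Honda's classification of tight contact structures \cite{honda}. Every convex torus below has two dividing curves.

Let $L$ be an oriented Legendrian knot with standard neighborhood $N(L)$. On $\partial N(L)$, let $\mu$ be the positive meridian and let $\lambda$ be the longitude given by the contact framing. We say that $q\lambda+p\mu$ has slope $p/q$. The dividing curves of $\partial N(L)$ have slope $0$, and the dividing slopes of parallel tori decrease as one moves away from the exterior of $L$.

On a convex torus in standard form, the Legendrian rulings determine a nowhere zero section of the contact structure. Its homotopy class does not depend on the slope of the rulings \cite[Section 4.2]{honda}. We call it the \emph{ruling section}. If $Z$ is a compact contact manifold bounded by convex tori, then $e(Z)\in H^2(Z,\partial Z)$ denotes its Euler class relative to the ruling section. This class is additive under gluing along convex tori.

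Suppose that $Z$ is a thickened torus attached to the exterior of $L$ along $\partial N(L)$, which we call the \emph{front} of $Z$. For $c\in H_1(Z)$, let $e_Z(c)$ be the value of $e(Z)$ on the class of $c\times I$, oriented so that its boundary on the front is $c$. The following facts are contained in \cite[Sections 4 and 5]{honda}.

\begin{enumerate}
\item[(H1)] There are exactly two basic slices $B^{\sigma}$, $\sigma\in\{\pm1\}$, with slope $0$ on the front and slope $\infty$ on the back. Each contains a boundary-parallel convex torus of every rational slope $s\leq 0$. Their relative Euler classes are dual to $\pm(\lambda+\mu)$, and we label them so that
\begin{equation}
\label{eqn:slice}
e_{B^\sigma}(a\lambda+b\mu)=\sigma(b-a).
\end{equation}

\item[(H2)] Let $n\geq 1$, and let $Z$ be a tight thickened torus with slope $0$ on the front and slope $n+1$ on the back. Either $Z$ contains a boundary-parallel convex torus of every rational slope, or $Z$ is minimally twisting. In the second case, $Z$ is the union of two basic slices along a convex torus of slope $\infty$. It is then universally tight if $e(Z)$ is dual to $\pm(2\lambda+(n+1)\mu)$, and it is virtually overtwisted otherwise.

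\item[(H3)] For $n\in\zz$, let $S_n$ be the unique tight solid torus with meridian $\lambda+n\mu$ and dividing slope $\infty$. Its relative Euler class is zero. For $n\geq 1$, the solid torus
$$V_n^\sigma=B^\sigma\cup S_n$$
is tight, and every tight solid torus with meridian $\lambda+n\mu$ and dividing slope $0$ is of this form. The two signs give the same contact structure if $n=1$, and different ones if $n\geq 2$.
\end{enumerate}

By definition, $Y_n^\sigma(L)$ is obtained by replacing $N(L)$ with $V_n^\sigma$. If $D_n$ is a meridian disk of $V_n^\sigma$ with oriented boundary $\lambda+n\mu$, then Equation \ref{eqn:slice} gives
\begin{equation}
\label{eqn:disk}
\langle e(V_n^\sigma),D_n\rangle=\sigma(n-1).
\end{equation}
Note that reversing the orientation of $L$ exchanges the two signs.

Recall from \cite{dgs} that $Y_n^\sigma(L)$ is obtained from $Y_1(L)$ by Legendrian surgery on $n-1$ parallel copies of a once stabilized push-off of $L$. Let $U\subset(S^3,\xi_{\std})$ be the unknot with $\tb(U)=-1$. Then $Y_1(U)$ is the Stein fillable $S^1\times S^2$. It follows that
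\begin{equation}
\label{eqn:unknot}
Y_n^\sigma(U)\text{ is Stein fillable, and hence tight, for all } n\geq 1 \text{ and both signs.}
\end{equation}

\subsection{Mixed tori}
\label{ssec:mixed}

A convex torus $T$ in a closed contact manifold $Y$ is \emph{mixed} if it has a virtually overtwisted neighborhood $T^2\times[0,2]$, with $T=T^2\times\{1\}$, in which $T^2\times[0,1]$ and $T^2\times[1,2]$ are basic slices.

Let $c\subset T$ be a simple closed curve that meets each dividing curve once. To \emph{split} $Y$ along $T$ with meridian $c$, cut $Y$ along $T$ and fill each of the two new boundary components with the unique tight solid torus whose meridian is $c$. Call the result $Y'$. One recovers $Y$ from $Y'$ by attaching a round symplectic 1-handle along the Legendrian cores of the two solid tori. This attachment is equivalent to that of a Weinstein 1-handle followed by a Weinstein 2-handle \cite{avdek}, \cite[Section 2]{cm}. In particular, there is a Weinstein cobordism from $Y'$ to $Y$ for every choice of $c$.

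\begin{theorem}[{\rm \cite[Theorem 1.1]{cm}}]
\label{thm:cm}
Let $T$ be a mixed torus in a closed, cooriented contact 3-manifold $Y$, and let $W$ be a weak (respectively, exact) filling of $Y$. Then, for some splitting $Y'$ of $Y$ along $T$, there is a possibly disconnected weak (respectively, exact) filling $W'$ of $Y'$ from which $W$ is recovered by round symplectic 1-handle attachment.
\end{theorem}

Christian and Menke also specify the possible meridians. We will determine them directly in our coordinates.

\subsection{The torus in a surgery on a connected sum}
\label{ssec:sum}

For $i=1,2$, let $N_i$ be a standard neighborhood of $L_i$, with meridian $\mu_i$ and contact longitude $\lambda_i$, and let $E_i$ be the closure of $M_i\setminus N_i$. The Legendrian connected sum does not depend on the Darboux balls used to form it \cite[Lemma 3.2]{eh}, so we take these balls in the interiors of the $N_i$. Then
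$$M_1\# M_2=E_1\cup (N_1\# N_2)\cup E_2,$$
and $L=L_1\# L_2$ lies in the interior of $N_1\# N_2$. Choose a standard neighborhood $N(L)$ there, with meridian $\mu$ and contact longitude $\lambda$, and set
$$X=(N_1\# N_2)\setminus\mathrm{int}\,N(L),\qquad Q=X\cup V_n^\sigma.$$
We thus have
\begin{equation}
\label{eqn:decomp}
Y_n^\sigma(L)=E_1\cup Q\cup E_2.
\end{equation}

Topologically, $X$ is the product of a pair of pants with a circle, and the circle factor is the meridian on each of the three boundary tori. In particular, $\mu_1=\mu_2=\mu$ in $H_1(X)$, and we write $\mu$ for all three classes. The meridian of $V_n^\sigma$ meets the circle factor once, so $Q$ is a thickened torus.

Every oriented Legendrian knot has a neighborhood contactomorphic to a fixed model neighborhood of the zero section of $J^1(S^1)$. We take $N_1$ and $N_2$ to be copies of this model, and we make all choices inside it. The contact manifolds $X$ and $Q$ then do not depend on $M_i$ or $L_i$. We may therefore study them in the special case
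\begin{equation}
\label{eqn:test}
M_1=M_2=(S^3,\xi_{\std}),\qquad L_1=L_2=U.
\end{equation}
In this case $L=U$ as well, and $E_i$ is a solid torus with meridian $\lambda_i+\mu$.

\begin{lemma}
\label{lem:X}
In $H_1(X)$ we have $\lambda=\lambda_1+\lambda_2+\mu$. Moreover, $e(X)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:X}]
Assume that we are in the case (\ref{eqn:test}). The class $\lambda-\lambda_1-\lambda_2$ vanishes in $H_1(N_1\# N_2)$, so it is a multiple of $\mu$ in $H_1(X)$. The curves $\lambda+\mu$, $\lambda_1+\mu$ and $\lambda_2+\mu$ all bound disks in the exterior of $L$. Hence $\lambda$, $\lambda_1$ and $\lambda_2$ are all equal to $-\mu$ in $H_1(S^3\setminus L)=\zz\langle\mu\rangle$, and the multiple is $1$.

Now let $s$ be a nowhere zero section of $\xi_{\std}$ over $S^3=M_1\# M_2$, and let $\Sigma$ be one of the three boundary tori of $X$. The curves of slopes $\infty$ and $1$ on $\Sigma$ bound disks in $S^3$ whose interiors miss $\Sigma$. For slope $\infty$ on $\partial N_i$, take a meridian disk of $N_i$ that avoids the ball used in the connected sum. Each of these curves meets the dividing set of $\Sigma$ twice. A ruling curve of either slope is therefore a Legendrian unknot with $\tb=-1$, and by Bennequin's inequality it has rotation number zero. Thus $s$ is homotopic to the ruling section along both curves.

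These two curves generate $H_1(\Sigma)$, so $s|_\Sigma$ is homotopic to the ruling section. Since $s$ is nowhere zero on $X$, we conclude that $e(X)=0$.
\end{proof}

The meridian $\lambda+n\mu$ of $V_n^\sigma$ vanishes in $H_1(Q)$, so Lemma \ref{lem:X} gives the relation
\begin{equation}
\label{eqn:rel}
\lambda_1+\lambda_2+(n+1)\mu=0\quad\text{in } H_1(Q).
\end{equation}
Consequently, a curve in $Q$ of slope $t$ in the coordinates of $L_1$ has slope $n+1-t$ in the coordinates of $L_2$. We regard $\partial N_1$ as the front of $Q$. In the coordinates of $L_1$, the dividing slope of $Q$ is then $0$ on the front and $n+1$ on the back.

\begin{proposition}
\label{prop:mixed}
There is a convex torus $T\subset Q$ with meridional dividing curves that divides $Q$ into basic slices $B_1$ and $B_2$, where $B_i$ is adjacent to $E_i$, such that the following hold.
\begin{enumerate}
\item In the coordinates of $L_i$, with front $\partial N_i$, the slice $B_i$ is $B^{\sigma_i}$. The signs satisfy $\sigma_1=\sigma_2$, and both are equal to $\sigma$ if $n\geq 2$.
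\item The torus $T$ is mixed.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:mixed}]
In the case (\ref{eqn:test}), the manifold $Q$ is a subset of $Y_n^\sigma(U)$, which is tight by (\ref{eqn:unknot}). So $Q$ is tight. Suppose that $Q$ contained a boundary-parallel convex torus of slope $1$ in the coordinates of $L_1$. This torus would bound a solid torus containing $E_1$, and its dividing curves would be meridians of that solid torus. A Legendrian divide would then bound an overtwisted disk in $Y_n^\sigma(U)$, which is impossible.

By (H2), it follows that $Q$ is minimally twisting, and that it is a union of basic slices $B_1$ and $B_2$ along a convex torus $T$ of slope $\infty$. In the coordinates of $L_i$, the slice $B_i$ has slope $0$ on $\partial N_i$ and slope $\infty$ on $T$. By (H1), it is $B^{\sigma_i}$ for some sign $\sigma_i$.

To find these signs, we compute $e(Q)$ in two ways. Let $a$ and $b$ be any integers with $a+b=n+1$. By Equation \ref{eqn:rel}, there is an annulus $A\subset Q$ whose oriented boundary is $\lambda_1+a\mu$ on $\partial N_1$ and $\lambda_2+b\mu$ on $\partial N_2$. Cutting $A$ along $T$ and applying Equation \ref{eqn:slice} to each half, we find that
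\begin{equation}
\label{eqn:one}
\langle e(Q),A\rangle=\sigma_1(a-1)+\sigma_2(b-1).
\end{equation}

On the other hand, Lemma \ref{lem:X} shows that there is a surface $F\subset X$ with oriented boundary
$$(\lambda_1+a\mu)+(\lambda_2+b\mu)-(\lambda+n\mu).$$
The surfaces $F\cup D_n$ and $A$ have the same boundary. Since $Q$ is a thickened torus, the map $H_2(Q,\partial Q)\to H_1(\partial Q)$ is injective, so they represent the same class. As $e(X)=0$, Equation \ref{eqn:disk} gives
\begin{equation}
\label{eqn:two}
\langle e(Q),A\rangle=\langle e(X),F\rangle+\langle e(V_n^\sigma),D_n\rangle=\sigma(n-1).
\end{equation}

Comparing Equations \ref{eqn:one} and \ref{eqn:two}, we see that
$$\sigma_1(a-1)+\sigma_2(n-a)=\sigma(n-1)$$
for every integer $a$. The coefficient of $a$ must vanish, so $\sigma_1=\sigma_2$. What remains is the equation $\sigma_1(n-1)=\sigma(n-1)$. This proves (1).

For (2), consider the meridional annulus in $Q$, with oriented boundary $\mu$ on $\partial N_1$ and $-\mu$ on $\partial N_2$. By Equation \ref{eqn:slice},
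$$e_Q(\mu)=e_{B_1}(\mu)+e_{B_2}(-\mu)=\sigma_1-\sigma_2=0.$$
If $Q$ were universally tight, then (H2) would give $e_Q(\mu)=\pm 2$. So $Q$ is virtually overtwisted, and $T$ is mixed.
\end{proof}

\begin{lemma}
\label{lem:split}
Let $Y'$ be the splitting of $Y_n^\sigma(L)$ along $T$ with meridian $\lambda_1+n_1\mu$, and set $n_2=n+1-n_1$. If $n_1\geq 1$ and $n_2\geq 1$, then
$$Y'=Y_{n_1}^\sigma(L_1)\sqcup Y_{n_2}^\sigma(L_2).$$
Otherwise, a component of $Y'$ is overtwisted.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:split}]
By Equation \ref{eqn:rel}, the splitting meridian has slope $n_i$ in the coordinates of $L_i$. By Equation \ref{eqn:decomp}, the two components of $Y'$ are therefore
$$E_i\cup B_i\cup S_{n_i},\qquad i=1,2.$$

Suppose that $n_i\leq 0$. By (H1), the slice $B_i$ contains a convex torus of slope $n_i$. Its dividing curves are meridians of the solid torus that it bounds in $B_i\cup S_{n_i}$, so this component is overtwisted.

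Suppose instead that $n_1,n_2\geq 1$. Then $B_i\cup S_{n_i}=V_{n_i}^{\sigma_i}$ by (H3), and the $i$th component is $Y_{n_i}^{\sigma_i}(L_i)$. If $n\geq 2$, then $\sigma_i=\sigma$ by Proposition \ref{prop:mixed}. If $n=1$, then $n_1=n_2=1$ and the signs are irrelevant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be a weak or exact filling of $Y_n^\sigma(L)$. By Proposition \ref{prop:mixed} and Theorem \ref{thm:cm}, it is obtained by attaching a round 1-handle to a filling $W'$, of the same kind, of some splitting $Y'$ along $T$. The splitting meridian meets $\mu$ once, so it is $\lambda_1+n_1\mu$ for some integer $n_1$. Every boundary component of a weak filling is tight. Lemma \ref{lem:split} now proves (1).

Conversely, Lemma \ref{lem:split} shows that $Y_{n_1}^\sigma(L_1)\sqcup Y_{n_2}^\sigma(L_2)$ is a splitting of $Y_n^\sigma(L)$ whenever $n_1,n_2\geq 1$ and $n_1+n_2=n+1$. The round 1-handle of Subsection \ref{ssec:mixed} gives the cobordism in (2).

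For (3), recall that any boundary component of a weak filling can be capped off symplectically \cite{eliashberg,etnyre}. If $W'$ is as in (1), then capping off one boundary component leaves a weak filling of the other, after discarding any closed component. So both $Y_{n_1}^\sigma(L_1)$ and $Y_{n_2}^\sigma(L_2)$ are weakly fillable. The converse follows from (2), since attaching Weinstein handles preserves weak fillability \cite{ehweak}.
\end{proof}

\section{Lagrangian disks and connected sums}
\label{sec:disks}

In this section, we prove Theorem \ref{thm:slice} and Corollary \ref{cor:disk}. Lagrangian disks and fillings are related by the following result of Conway, Etnyre and Tosun.

\begin{theorem}[{\rm \cite[Theorem 1.1 and its proof]{cet}}]
\label{thm:cet}
Let $L$ be a Legendrian knot in $(S^3,\xi_{\std})$. If $L$ bounds a Lagrangian disk $D\subset B^4$, then the exterior of $D$ carries the structure of an exact filling of $Y_1(L)$. Conversely, if $W$ is an exact filling of $Y_1(L)$, then $L$ bounds a Lagrangian disk in $B^4$ whose exterior is diffeomorphic to $W$.
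\end{theorem}

In the second statement, one attaches a Weinstein 2-handle to $W$ that cancels the contact $(+1)$-surgery. The result is an exact filling of $(S^3,\xi_{\std})$, hence a ball, and the disk is the cocore of the handle.

\begin{proof}[Proof of Theorem \ref{thm:slice}]
Suppose that $L_1\# L_2$ bounds a Lagrangian disk $D$, and let $W$ be its exterior. By Theorem \ref{thm:cet}, $W$ is an exact filling of $Y_1(L_1\# L_2)$. We apply Theorem \ref{thm:main} with $n=1$, which forces $n_1=n_2=1$. It shows that $W$ is obtained by attaching a round 1-handle to an exact filling $W'$ of $Y_1(L_1)\sqcup Y_1(L_2)$.

We claim that $W'$ is disconnected. Attach a Weinstein 2-handle to each boundary component of $W'$ so as to cancel the contact $(+1)$-surgery. We obtain an exact filling of two copies of $(S^3,\xi_{\std})$. By a theorem of McDuff \cite{mcduff}, such a filling cannot be connected, and the claim follows.

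An exact symplectic manifold has no closed components, so $W'=W_1\sqcup W_2$, where $W_i$ is an exact filling of $Y_1(L_i)$. By Theorem \ref{thm:cet}, each $L_i$ bounds a Lagrangian disk $D_i$ with exterior $W_i$.

The converse is the observation from \cite{ehk} recalled in the introduction. It also follows from Theorem \ref{thm:main}(2) and Theorem \ref{thm:cet}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disk}]
We keep the notation of the previous proof. The round 1-handle is attached along the splitting solid tori in $\partial W_1$ and $\partial W_2$. Each of these is a neighborhood of a meridian of $L_i$, and the gluing matches the two meridians together with their framings from $T$. Smoothly, then, $W$ is the union of $W_1$ and $W_2$ along neighborhoods of these framed meridians.

The exterior of $D_1\natural D_2$ has the same description. Indeed, the 3-ball along which the boundary connected sum is formed meets $D_1\natural D_2$ in an unknotted arc. The exterior of this arc is a solid torus that appears in each $\partial W_i$ as a neighborhood of a meridian, with the same framing. This proves the first statement.

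For the second statement, recall that every Legendrian representative of an oriented knot type $K_1\# K_2$ is a connected sum of Legendrian representatives of $K_1$ and $K_2$ \cite[Theorem 3.4]{eh}. By Theorem \ref{thm:slice}, the knot type $K_1\# K_2$ has a Lagrangian slice representative if and only if both $K_1$ and $K_2$ do. Now induct on the number of prime summands.
\end{proof}

\section{Fillable slopes}
\label{sec:slopes}

\begin{proof}[Proof of Corollary \ref{cor:add}]
We have $\tb(L_1\# L_2)=\tb(L_1)+\tb(L_2)+1$. The condition $n_1+n_2=n+1$ is therefore equivalent to
$$\tb(L_1\# L_2)+n=(\tb(L_1)+n_1)+(\tb(L_2)+n_2).$$
The formula for $\cF(L_1\# L_2)$ is now a restatement of Theorem \ref{thm:main}(3). Each set $\cF(L_i)$ is bounded below, so taking least elements gives the formula for $\nu_f$.
\end{proof}

\begin{remark}
Every weak filling of a rational homology sphere can be deformed to a strong filling \cite{oo}. So, at non-zero slopes, it makes no difference whether $\cF(L)$ is defined using weak or strong fillings. This applies to all slopes in Example \ref{ex:twostrand} and Theorem \ref{thm:gap}. The results quoted from \cite{cet,golla} in these two places are stated there for one of the two signs. They apply to both signs for our knots, as one sees by reversing orientations.
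\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The knot $\Lambda_1$ has $\tb=7$, $\rot=0$ and $\tau=4$. We use two results from \cite[Section 1.2]{cet}.

First, if $\tau(L)\geq 0$, then no positive contact surgery on $L$ of slope at most $f(\tau(L))-1$ is fillable. Here, $f(t)$ is the minimum of $\sum d_j^2$ over all tuples of non-negative integers with $\sum(d_j^2-d_j)\geq 2t$. Since $f(4)=13$, we have $\nu_f(\Lambda_1)\geq 13$. Corollary \ref{cor:add} then gives
$$\nu_f(\Lambda_k)=k\,\nu_f(\Lambda_1)\geq 13k,$$
so the surgeries with $N<13k$ are not weakly fillable.

Second, contact $r$-surgery on the positive $(p,q)$ torus knot with maximal Thurston--Bennequin invariant is Stein fillable for $r\geq p+q-1$. For $\Lambda_1$, this covers all slopes $N\geq 14$. Repeated use of Theorem \ref{thm:main}(2) shows that all integral slopes $N\geq 14k$ on $\Lambda_k$ are Stein fillable.

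Next, we consider the contact invariant. Golla \cite{golla} proved that positive integral contact surgery of slope $N$ on $L$, with the sign given by negative stabilization, has non-zero invariant exactly when
$$\tb(L)-\rot(L)=2\tau(L)-1,\qquad N\geq 2\tau(L),\qquad \nu(L)=\tau(L),$$
where $\nu$ is the Ozsv{\'a}th--Szab{\'o} concordance invariant. The knot $\Lambda_k$ has $\tb=8k-1$ and $\rot=0$. Its genus and its $\tau$-invariant are both $4k$, so $\nu=4k$ as well. The contact invariant is therefore non-zero for all $N\geq 8k$.

Finally, Owens and Strle \cite{os} define $m(K)$ to be the infimum of the positive rational numbers $r$ for which $S^3_r(K)$ bounds a negative definite 4-manifold. They show that $S^3_r(K)$ bounds such a manifold for every $r>m(K)$, and that $m$ is subadditive under connected sum. They also compute $m$ for torus knots, and their formula gives
$$m(T_{3,5})=15-\tfrac{5}{2}=\tfrac{25}{2}.$$
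Hence $m(\Lambda_k)\leq 25k/2$, and $S^3_N(\Lambda_k)$ bounds a negative definite 4-manifold whenever $N>25k/2$. This completes the proof of Theorem \ref{thm:gap}.
\end{proof}

\end{document}
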